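# ON THRESHOLD SELECTION FOR THE EXTREME VALUE INDEX UNDER UNKNOWN DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We prove that one data-driven threshold rule attains the oracle rate for the extreme value index and for extreme quantiles, for every real index and every negative second-order parameter. The only assumption on the dependence between the observations is a known rate, however slow, in the Glivenko–Cantelli theorem. Neither this assumption nor the negativity of the second-order parameter can be dropped.

## 1. Introduction

Let $X_1,\ldots,X_n$ be observations with a common distribution function $F$ and unknown dependence, and let $X_{1,n}\le\cdots\le X_{n,n}$ be their order statistics. Put $Q(t)=F^{\leftarrow}(1-t)$ and $h_\gamma(x)=(x^{-\gamma}-1)/\gamma$, with $h_0(x)=-\log x$. The distribution has extreme value index $\gamma\in\mathbb R$ if, for some positive function $a$,

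$$\lim_{t\downarrow0}\frac{Q(tx)-Q(t)}{a(t)}=h_\gamma(x),\qquad x>0.\tag{1}$$

For independent data and $\gamma>-1/2$, Drees, Ferreira and de Haan (2004) showed that the maximum likelihood estimator (m.l.e.) based on the $k$ largest observations is asymptotically normal. Its standard deviation has order $k^{-1/2}$. Its bias has order $\Phi(k/n)$, where $\Phi$ is the unknown rate of convergence in (1). To use such a theorem one must choose $k$, a question which they set aside. Moreover, sea levels, rainfall and financial returns are not independent.

For independent data the choice of $k$ has a long history. Estimates of the optimal $k$ were given by Hall and Welsh (1985), Drees and Kaufmann (1998), Draisma, de Haan, Peng and Pereira (1999) and Danielsson, de Haan, Peng and de Vries (2001). Adaptive bounds for $\gamma>0$, under weaker tail assumptions and with a logarithmic or iterated logarithmic loss, are due to Grama and Spokoiny (2008), Carpentier and Kim (2015), Boucheron and Thomas (2015) and Lederer, Sabourin and Taheri (2025). Belzile and Davison (2026) review more than forty procedures. For time series there are limit theorems with deterministic $k$, under mixing and anticlustering conditions [Drees (2003), de Haan, Mercadier and Zhou (2016)]. We know of no rule proved to attain the oracle rate under general dependence.

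The obstacle is that the guarantees above rely on knowing the order of the stochastic error. Under dependence this order need not be $k^{-1/2}$, and rare long clusters can hide it from the observer. Both sides of the bias–variance trade-off are then unknown. We show that they can still be balanced.

Let $k_j=\lceil n2^{-j}\rceil$ and

$$Z_j=X_{n-k_j+1,n},\qquad D_j=Z_{j+1}-Z_j,\qquad \hat\gamma_j=\log_2(D_{j+1}/D_j).\tag{2}$$

Thus $\hat\gamma_j$ is the estimator of Pickands (1975), defined when both spacings are positive. Fix $\eta\in(0,1/2]$ and an integer starting level $m=m_n\to\infty$, for example $m=\lceil\sqrt{\log n}\,\rceil$. Set

$$d_j=\hat\gamma_{j+1}-\hat\gamma_j,\qquad \hat q=\frac{d_{m+1}}{d_m},\qquad \tilde\gamma_j=\hat\gamma_j+\frac{d_j}{1-\hat q}.\tag{3}$$

Let $J$ be the first $j\ge m$ at which

$$|\tilde\gamma_{j+1}-\tilde\gamma_j|\le\eta\,|\hat\gamma_{j+1}-\hat\gamma_j|\tag{4}$$

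fails or involves an undefined term. The selected threshold is $Z_J$, and the estimator is

$$\gamma_n^*=\tilde\gamma_J .$$

There is one safeguard. Unless $\hat q$ is defined, $0<\hat q<1$ and $|\tilde\gamma_m-\hat\gamma_m|\le e^{-\sqrt m}$, we put $J=m$ and $\gamma_n^*=\hat\gamma_m$ (or $0$ if this is undefined).

The proof rests on two observations. As long as the stochastic error is a small fraction of the bias, the $d_j$ decrease geometrically and the rule does not stop. Beyond that point we know nothing about the data, and the rule may continue for spurious reasons. But it can continue only while $|d_j|$ keeps decreasing geometrically, so all further steps together move the estimate by at most a multiple of $\eta$ times the last reliable difference. We therefore need no bound on the stochastic error at the selected level.

The ingredients have precedents. Formula (3) is a version of the extrapolation of Aitken (1926). Bias correction of Pickands-type estimators appears in Drees (1996), and estimation of the second-order parameter at a lower threshold in Gomes, de Haan and Peng (2002). Looking for a stable part of a plot is common practice [Drees, de Haan and Resnick (2000)]. The closest theory we know concerns the quasi-optimality rule for inverse problems, which also ignores the noise level but needs assumptions on the distribution of the noise [Bauer and Reiß (2008)].

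Theorems 2.1 and 2.2 give the oracle inequalities. For independent data, Corollary 2.1 shows that the m.l.e. with its best threshold can be beaten by any constant factor. Theorem 2.3 treats the m.l.e. at the selected threshold and gives confidence intervals. Theorems 2.4 and 2.5 are converses.

Throughout, $C$ denotes a positive constant that may change from line to line, and $\beta(s)$ is the coefficient of absolute regularity at lag $s$.

## 2. Oracle properties of the selected threshold

Assume that, for some $\gamma\in\mathbb R$ and $\rho<0$,

$$\lim_{t\downarrow0}\frac{(Q(tx)-Q(t))/a(t)-h_\gamma(x)}{\Phi(t)}=h_{\gamma+\rho}(x),\qquad x>0,\tag{5}$$

where $\Phi$ has constant sign and $\Phi(tx)/\Phi(t)\to x^{-\rho}$. This is the case $\rho<0$ of conditions (7)–(8) in Drees, Ferreira and de Haan (2004), without their restriction on $\gamma$. The convergence in (1) and (5) is locally uniform, and $a$ is regularly varying [de Haan and Ferreira (2006), Section 2.3 and Appendix B]. Passing to an asymptotically equivalent function, we take $\varphi=|\Phi|$ continuous and strictly increasing on $(0,1]$. Write $\varphi_j=\varphi(2^{-j})$.

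Represent the data as $X_i=Q(U_i)$ with uniform $U_i$, randomizing at the atoms of $F$ if necessary. Let $G_n$ be the empirical distribution function of the $U_i$, and $\Delta_n=\sup_{0\le t\le 1}|G_n(t)-t|$. Our condition on the dependence is

$$e^{Km_n}\Delta_n\xrightarrow{p}0\qquad\text{for every }K>0.\tag{6}$$

If $\Delta_n=O_p(n^{-c})$ for some unknown $c>0$, every $m_n=o(\log n)$ satisfies (6). If only $\Delta_n=O_p(\delta_n)$ for a given sequence $\delta_n\to0$, take $m_n=\lceil\sqrt{\log(1/\delta_n)}\,\rceil$. Neither stationarity nor a time ordering is required.

The relative stochastic error of the order statistics up to level $j$ is

$$\varepsilon_j=\max_{m\le i\le j}|V_i-1|,\qquad V_i=2^iU_{k_i,n}.$$

Define

$$R_n(\eta)=\min_{j\ge m}\{\eta\varphi_j+\varepsilon_j\}.$$

Thus $R_n(1)$ is the best balance of bias and stochastic error available to an oracle who knows $F$ and the realized errors.

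**Theorem 2.1.** *Under* (5) *and* (6),

$$P\{|\gamma_n^*-\gamma|\le C R_n(\eta)\}\to1,\tag{7}$$

*where $C$ depends only on $\gamma$ and $\rho$. Under* (1) *and* (6) *alone, $\gamma_n^*\xrightarrow{p}\gamma$.*

**Remark 2.1.** The inequality in (7) is deterministic. For large $n$ it holds for every sample with $2^m\Delta_n\le c\,\eta\varphi_m$, where $c=c(\gamma,\rho)>0$. It is not uniform in $F$, so it does not conflict with the $\log\log n$ lower bound of Carpentier and Kim (2015). The sample size it requires grows as $\eta$ decreases, and we make no claim about small samples.

The same threshold serves for extrapolation. Let

$$\hat Q(p)=Z_J+D_J\frac{h_{\gamma_n^*}(2^Jp)}{h_{\gamma_n^*}(1/2)},\qquad w_\gamma(y)=1+\int_1^{y\vee1}s^{\gamma-1}\log s\,ds,$$

and define the oracle sample fraction $t_n^*$ by $\varphi(t_n^*)=R_n(1)$.

**Theorem 2.2.** *Assume* (5) *and* (6). *There is $C=C(\gamma,\rho,\eta)$ such that, with probability tending to one,*

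$$|\hat Q(p)-Q(p)|\le C R_n(1)\,a(t_n^*)\,w_\gamma(t_n^*/p)$$

*simultaneously for all $0<p\le1/n$ with $R_n(1)\log(t_n^*/p)\le1$. If $\gamma<0$, the bound holds for all $0\le p\le1/n$, and so covers the endpoint.*

This is the classical order of error [de Haan and Ferreira (2006), Section 4.3], with $k^{-1/2}$ replaced by the oracle error.

To obtain explicit rates, suppose that

$$\operatorname{var}G_n(t)\le C t^2v_n^2(t),\qquad 0<t\le1.\tag{8}$$

Here $v_n>0$, $tv_n(t)$ is nondecreasing and, for some $c>0$, $t^cv_n(t)$ is nonincreasing and $v_n(1)=O(n^{-c})$. Define $\tau_n$ and $r_n$ by

$$r_n=\varphi(\tau_n)=v_n(\tau_n).\tag{9}$$

The estimator does not use $v_n$.

**Corollary 2.1.** *Assume* (5), (8) *and $m_n=o(\log n)$. Then $\gamma_n^*-\gamma=O_p(r_n)$ and, for every $x>0$,*

$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}P\{|\gamma_n^*-\gamma|>xr_n\}=0.\tag{10}$$

*For independent data, with $v_n(t)=(nt)^{-1/2}$,*

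$$\sup_{M>0}\ \limsup_{n\to\infty}E\min\{M,(\gamma_n^*-\gamma)^2/r_n^2\}\le C(\gamma,\rho)\,\eta^{2/(1-2\rho)}.\tag{11}$$

**Remark 2.2.** For independent data and $\gamma>-1/2$, Corollary 2.1 of Drees, Ferreira and de Haan (2004) gives the m.l.e. the asymptotic mean squared error

$$\frac{(1+\gamma)^2}{k}+\mu^2\varphi^2(k/n),\qquad \mu=\frac{\rho(1+\gamma)}{(1-\rho)(1+\gamma-\rho)}\ne0 .$$

For every $k$ this is at least $\min\{(1+\gamma)^2,\mu^2\}r_n^2$. By (11), a small fixed $\eta$ improves on it by any prescribed factor. No third-order condition is used.

**Remark 2.3.** Two dependent examples illustrate (8).

(a) Suppose the strong mixing coefficients are $O(s^{-1/\kappa})$, $0<\kappa<1$. Then

$$\operatorname{var}G_n(t)\le Cn^{-1}\sum_{s\ge1}\min(t,s^{-1/\kappa})\le Ct^{1-\kappa}/n,$$

so one may take $v_n(t)=(nt^{1+\kappa})^{-1/2}$. If $\varphi(t)\asymp t^{|\rho|}$, the rate is

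$$r_n\asymp n^{-|\rho|/(2|\rho|+1+\kappa)}.$$

It is attained without knowledge of $\gamma$, $\rho$ or $\kappa$, and without an anticlustering condition.

(b) Suppose the $U_i$ are the probability transforms of a stationary Gaussian sequence with correlations $O(s^{-\zeta})$, $0<\zeta<1$. Fix $0<\delta<1/2$. By hypercontractivity, the normalized Hermite coefficients $c_l$ of the indicator of $\{U_1\le t\}$ satisfy $\sum_l\delta^lc_l^2\le t^{2/(1+\delta)}$. Once the absolute correlation is below $\delta$, the covariance of two such indicators is therefore $O(s^{-\zeta}t^{2-2\delta})$. Hence (8) holds with $v_n(t)=(nt)^{-1/2}+n^{-\zeta/2}t^{-\delta}$. The rate for independent data thus survives long memory whenever $\zeta>2|\rho|/(1+2|\rho|)$.

Inference requires a central limit theorem. In the next result $v_n(t)=(nt)^{-1/2}$. We assume that there is a nonsingular matrix $\Sigma$ such that

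$$k_j^{1/2}(V_{j+i}-1)_{0\le i\le3}\xrightarrow{d}N(0,\Sigma)\tag{12}$$

for every deterministic sequence of levels $j$ with $2^{-j}\asymp\tau_n$. For independent data this holds with $\Sigma_{il}=2^{\min(i,l)}$. For time series, such convergence is the finite-dimensional part of the usual limit theorem for the tail quantile process [Drees (2003)].

Fix $B\ge2$. Cut the series into $B+1$ blocks of equal maximal length, separated by gaps of length $\lceil\sqrt n\,\rceil$. Compute $J$ from the first block. For this $J$, compute $\tilde\gamma_J$ separately from each of the other blocks, and let $\bar T$ and $S$ be the mean and sample standard deviation of these $B$ values. The use of Student's statistic for block estimates follows Ibragimov and Müller (2010).

**Theorem 2.3.** *Let $(U_i)$ be stationary and strongly mixing. Assume* (5), (8) *with $v_n(t)=(nt)^{-1/2}$,* (12) *and $m_n=o(\log n)$.*

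(i) *$\log(k_J/(n\tau_n))=O_p(1)$. Hence any estimator whose error is $O_p(r_n)$ for all deterministic $k\asymp n\tau_n$ has error $O_p(r_n)$ at $k=k_J$. In particular, for independent data and $\gamma>-1/2$, the likelihood equations at $k=k_J$ have a solution within $O_p(r_n)$ of $\gamma$.*

(ii) *The interval $\bar T\pm t_{B-1,1-\alpha/2}\,S/\sqrt B$ has length $O_p(r_n)$ and covers $\gamma$ with probability tending to $1-\alpha$.*

In view of (10), one might hope for a rate faster than $r_n$. In the setting of Remark 2.3(a), and for independent data, this is impossible even if the dependence is known.

**Theorem 2.4.** *Let $0\le\kappa<1$, and define $r_n$ by* (9) *with $v_n(t)=(nt^{1+\kappa})^{-1/2}$. There is a stationary Markov chain $(U_i)$ with uniform marginals, independent if $\kappa=0$ and with $\beta(s)=O(s^{-1/\kappa})$ otherwise, that has the following property.*

*Let $T_n$ be any estimators, let $Q_0$ satisfy* (5) *with parameters $\gamma_0\ne0$ and $\rho_0<0$, and let $0<\epsilon<1$. Then there are $\theta\in[1,1+\epsilon]$ and a tail quantile function $Q$, equal to $Q_0$ on $[\epsilon,1)$ and satisfying* (5) *with $(\gamma,\rho)=(\theta\gamma_0,\theta\rho_0)$, such that for the data $X_i=Q(U_i)$ the ratio $(T_n-\gamma)/r_n$ does not tend to zero in probability.*

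The distribution here does not change with $n$, in contrast to the minimax bounds for independent data of Hall and Welsh (1984) and Drees (1998). Brown, Low and Zhao (1997) studied such fixed-parameter questions in curve estimation.

The last theorem concerns the two assumptions of Theorem 2.1. By the case $\rho=0$ we mean (5) with $\Phi$ slowly varying, $\Phi(t)\to0$, and limit $-x^{-\gamma}\log(x)/\gamma$ (or $\log^2x$ if $\gamma=0$).

**Theorem 2.5.** (i) *No estimator of $\gamma$ is consistent for all stationary absolutely regular sequences whose marginal satisfies* (5) *with $\rho<0$.*

(ii) *Let $m_n=o(\log n)$. No estimator satisfies $T_n-\gamma=O_p(R_n(1))$ for all stationary sequences with polynomially decaying $\beta(s)$ whose marginal satisfies the second-order condition with $\rho=0$ and monotone $\Phi$.*

## 3. Proofs

For $v=(v_0,v_1,v_2)\in[3/4,5/4]^3$ let

$$H(v)=\log_2\frac{h_\gamma(v_2/4)-h_\gamma(v_1/2)}{h_\gamma(v_1/2)-h_\gamma(v_0)}.$$

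This function is smooth, $H(1,1,1)=\gamma$, and $\partial H/\partial v_2\ne0$. Write $z_j=\hat\gamma_j-\gamma$ and $e_j=\max_{0\le i\le2}|V_{j+i}-1|$.

**Lemma 3.1.** *Assume* (5). *There are $b\ne0$ and $C$, depending only on $\gamma$ and $\rho$, and numbers $\omega_j\to0$ such that, for large $j$ and whenever $e_j\le1/4$,*

$$|\hat\gamma_j-H(V_j,V_{j+1},V_{j+2})-b\Phi(2^{-j})|\le(\omega_j+Ce_j)\varphi_j\tag{13}$$

*and*

$$|z_j-b\Phi(2^{-j})|\le\omega_j\varphi_j+Ce_j.\tag{14}$$

**Proof.** Put $t=2^{-j}$ and $x_i=2^{-i}V_{j+i}$, so that $Z_{j+i}=Q(tx_i)$. Let $A_i=h_\gamma(x_{i+1})-h_\gamma(x_i)$ for $i=0,1$, and define $A_i'$ likewise with $\gamma+\rho$. These numbers are bounded away from zero and infinity. By local uniformity in (5),

$$D_{j+i}/a(t)=A_i+\Phi(t)(A_i'+o(1)),\tag{15}$$

uniformly on $\{e_j\le1/4\}$. Hence

$$\hat\gamma_j=H(V_j,V_{j+1},V_{j+2})+\frac{\Phi(t)}{\log2}\Big(\frac{A_1'}{A_1}-\frac{A_0'}{A_0}+o(1)\Big).$$

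The coefficient $(A_1'/A_1-A_0'/A_0)/\log 2$ is a smooth function of the three $V$'s. At $(1,1,1)$ it equals

$$b=\frac{(2^\rho-1)\,h_{\gamma+\rho}(1/2)}{h_\gamma(1/2)\log2}\ne0 .$$

This gives (13), and (14) follows because $H$ is Lipschitz. $\square$

The next lemma is the core of the argument. It does not use (2), so it applies to the plot of any estimator.

**Lemma 3.2.** *Let $\hat\gamma_m,\hat\gamma_{m+1},\ldots$ be any finite sequence of real numbers. Define $d_j$, $\hat q$, $\tilde\gamma_j$ and $J$ by* (3) *and* (4), *without the safeguard.*

(i) *If $0<\hat q<1$, then $|d_{j+1}|\le\frac12(1+\hat q)|d_j|$ for $m\le j<J$.*

(ii) *Suppose that $0<q<1$, $l>m$ and*

$$|z_{j+1}/z_j-q|\le\eta q(1-q)^2/20,\qquad m\le j\le l.\tag{16}$$

*Then $0<\hat q<1$, $|\tilde\gamma_m-\hat\gamma_m|\le2|z_m|$, $J\ge l$ and*

$$|\tilde\gamma_J-\gamma|\le4\eta|z_l|,\qquad \max_{l\le j\le J}|z_j|\le4|z_l|.$$

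**Proof.** We have $\tilde\gamma_{j+1}-\tilde\gamma_j=(d_{j+1}-\hat qd_j)/(1-\hat q)$. For $0<\hat q<1$, inequality (4) is therefore equivalent to

$$|d_{j+1}-\hat qd_j|\le\eta(1-\hat q)|d_j|.\tag{17}$$

Since $\eta\le1/2$, this proves (i).

For (ii), put $q_j=z_{j+1}/z_j$. For $m\le j\le l$ we have $0<q_j\le(1+q)/2$ and $d_j=(q_j-1)z_j$. Thus

$$\frac{d_{j+1}}{d_j}=q_j+\frac{q_j(q_j-q_{j+1})}{1-q_j},\qquad m\le j<l.$$

By (16), these ratios and all of $q_m,\ldots,q_l$ lie within $\eta q(1-q)/4$ of $q$. One of the ratios is $\hat q$. So $0<\hat q\le(1+q)/2$, and each of these numbers lies within $\eta(1-\hat q)$ of $\hat q$.

It follows that (17) holds for $j<l$, that is, $J\ge l$. It also follows that, for $j\le l$,

$$|\tilde\gamma_j-\gamma|=\frac{|q_j-\hat q|}{1-\hat q}|z_j|\le\eta|z_j|,\qquad |\tilde\gamma_j-\hat\gamma_j|=\frac{|d_j|}{1-\hat q}\le\frac32|z_j|.$$

By (i), $\sum_{j=l}^J|d_j|\le2|d_l|/(1-\hat q)\le3|z_l|$. This gives the bound on $|z_j|$. With (4) it also gives $|\tilde\gamma_J-\tilde\gamma_l|\le3\eta|z_l|$. $\square$

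**Proof of Theorem 2.1.** Since $G_n(U_{k_j,n}-)<2^{-j}\le G_n(U_{k_j,n})$, we have

$$\varepsilon_j\le2^j\Delta_n.\tag{18}$$

Assume (5), and put $q=2^\rho=\lim_j\varphi_{j+1}/\varphi_j$. For a constant $c_1\in(0,1]$, let $l$ be the largest integer such that

$$\varepsilon_{l+3}\le c_1\eta\varphi_l .$$

The left side is nondecreasing and unbounded in $l$, and the right side decreases. By (6), (18) and the regular variation of $\varphi$, this integer exists and exceeds $m$ with probability tending to one. We work on that event.

By (14), for $m\le j\le l+1$,

$$\Big|\frac{z_j}{b\Phi(2^{-j})}-1\Big|\le o(1)+Cc_1\eta,$$

with a deterministic $o(1)$. Choose $c_1=c_1(\gamma,\rho)$ small. Then, for large $n$, (16) holds and $|z_j|\le2|b|\varphi_j$ for these $j$. Since $\varphi_m$ decays exponentially in $m$, Lemma 3.2(ii) shows that the safeguard is not used, and that

$$J\ge l,\qquad |\gamma_n^*-\gamma|\le8|b|\eta\varphi_l,\qquad\max_{l\le j\le J}|z_j|\le8|b|\varphi_l.\tag{19}$$

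For $j\le l+3$ we have $\eta\varphi_j\ge\eta\varphi_{l+3}$. For $j\ge l+4$, maximality of $l$ gives $\varepsilon_j>c_1\eta\varphi_{l+1}$. Therefore

$$\eta\varphi_l/C\le R_n(\eta)\le R_n(1)\le2\varphi_l.\tag{20}$$

Now (7) follows from (19) and (20).

Finally, assume only (1) and (6). The safeguard, (4) and Lemma 3.2(i) give $|\gamma_n^*-\hat\gamma_m|\le2e^{-\sqrt m}$ whenever $\hat\gamma_m$ is defined. By (18) and local uniformity in (1), $\hat\gamma_m\xrightarrow{p}\gamma$. $\square$

**Proof of Theorem 2.2.** Work on the same event, and let the constants depend also on $\eta$. Put $t=2^{-l}$ and $y=t/p$. By (20) and regular variation,

$$\varphi_l\asymp R_n(1),\qquad t\asymp t_n^*,\qquad a(t)w_\gamma(y)\asymp a(t_n^*)w_\gamma(t_n^*/p).$$

Since $D_J>0$, we have $2^{-J}>1/n\ge p$. Hence

$$\hat Q(p)=Z_l+\int_1^yg(s)\,ds,\qquad g(s)=\frac{D_j\,(2^{l-j}s)^{\gamma_n^*}}{s\,h_{\gamma_n^*}(1/2)},\qquad j=\min(J,\,l+\lfloor\log_2s\rfloor).$$

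Indeed, the dyadic interval belonging to each $j<J$ contributes exactly $D_j$.

By (5) and the definition of $l$,

$$Z_l=Q(t)+O(a(t)\varphi_l),\qquad D_l=a(t)h_\gamma(1/2)(1+O(\varphi_l)).$$

Also $D_j=D_l\,2^{\hat\gamma_l+\cdots+\hat\gamma_{j-1}}$. Thus (19) yields

$$g(s)=a(t)s^{\gamma-1}\exp\{O(\varphi_l(1+\log s))\}.$$

If $\varphi_l\log y\le C$, integration gives

$$|\hat Q(p)-Q(t)-a(t)h_\gamma(1/y)|\le Ca(t)\varphi_lw_\gamma(y).\tag{21}$$

If $\gamma<0$, then $\int_1^\infty s^{\gamma-1+C\varphi_l}(1+\log s)\,ds$ is bounded, so (21) holds for all $y\le\infty$.

It remains to prove (21) with $Q(p)$ in place of $\hat Q(p)$. Expansion (15), with all $V$'s equal to one, gives $a(2^{-j-1})/a(2^{-j})=2^\gamma(1+O(\varphi_j))$. As $\sum_{j\ge l}\varphi_j=O(\varphi_l)$, we obtain $a(2^{-i}t)=a(t)2^{i\gamma}(1+O(\varphi_l))$ uniformly in $i\ge0$. Apply (5) on each dyadic piece of $[p,t]$ and add. The total error is at most

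$$Ca(t)\varphi_l\sum_{0\le i\le\log_2y}2^{i\gamma}\le Ca(t)\varphi_lw_\gamma(y).\qquad\square$$

**Proof of Corollary 2.1.** If an empirical distribution function has variance at most $\sigma^2$ at every point, then Chebyshev's inequality on a quantile grid of mesh $\sigma^{2/3}$ shows that its uniform deviation from its mean is $O_p(\sigma^{2/3})$. Hence (8) implies (6). Put $j_n=\lfloor\log_2(1/\tau_n)\rfloor$. Since $\tau_n\varphi(\tau_n)\le v_n(1)$, we have $j_n-m\to\infty$.

Let $t=2^{-j}\le1/2$ and $0<u\le1/2$. If $|V_j-1|>u$, then $G_n(t(1+u))<t$ or $G_n(t(1-u))\ge t$. By (8), this has probability at most $Cv_n^2(t)/u^2$. For $t\ge\tau_n$ we have $v_n(t)\le r_n(\tau_n/t)^c$. Summing over the levels gives, for fixed $i\ge0$ and $x>0$ and for large $n$,

$$P\{\varepsilon_{j_n-i}>xr_n\}\le C2^{-2ci}x^{-2},\qquad\varphi_{j_n-i}\le C2^{i|\rho|}r_n .$$

Taking $i=0$ shows that $R_n(1)=O_p(r_n)$, and Theorem 2.1 gives the first claim. Taking first $i$ large and then $\eta$ small proves (10).

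For independent data, the moments of the beta distribution give $E(V_j-1)^2\le C2^j/n$ when $2^j\le n$. Hence $E\varepsilon_{j_n-i}^2\le C2^{-i}r_n^2$, and

$$ER_n^2(\eta)\le C(\eta^22^{2i|\rho|}+2^{-i})r_n^2 .$$

The choice $2^i\asymp\eta^{-2/(1-2\rho)}$ proves (11). $\square$

**Proof of Theorem 2.3.** By (6), (14) and (18), $\hat q\xrightarrow{p}q=2^\rho$. Fix an integer $i$ and put $j=j_n+i$. Then (12), (13) and the delta method give

$$k_j^{1/2}d_j-\mu_{n,i}\xrightarrow{d}N(0,s_1^2),\qquad k_j^{1/2}(\tilde\gamma_j-\gamma)=k_j^{1/2}\,\frac{z_{j+1}-\hat qz_j}{1-\hat q}\xrightarrow{d}N(0,s_2^2),\tag{22}$$

where $\mu_{n,i}$ is deterministic and bounded in $n$. The second limit is centered because $\Phi(2^{-j-1})-q\Phi(2^{-j})=o(k_j^{-1/2})$. The variances do not depend on $i$. They are positive because $\Sigma$ is nonsingular and $V_{j+3}$ enters both linearizations with a nonzero coefficient.

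(i) By (19), (20) and $R_n(1)=O_p(r_n)$, we have $(j_n-J)_+=O_p(1)$. For the other direction, Lemma 3.2(i) shows that $J\ge j_n+i$, with $i\ge0$, implies $|d_{j_n+i}|\le|d_{j_n}|$. By (22) and the bound on the normal density, for every $x>0$,

$$\limsup_nP\{J\ge j_n+i\}\le\limsup_nP\{k_{j_n}^{1/2}|d_{j_n}|>x\}+x2^{-i/2}/s_1 .$$

Let $i\to\infty$ and then $x\to\infty$. This proves $J-j_n=O_p(1)$.

Thus, with probability arbitrarily close to one, $k_J$ is one of finitely many deterministic sequences of order $n\tau_n$. A union bound proves the second assertion. It applies to the m.l.e. by Theorem 2.1 of Drees, Ferreira and de Haan (2004), which provides a solution with error $O_p(k^{-1/2})$ for every intermediate sequence with $\Phi(k/n)=O(k^{-1/2})$.

(ii) Let $N$ be the block length, and fix $i$. By strong mixing, the event $\{J=j_N+i\}$ and the $B$ block estimates at the deterministic level $j_N+i$ are asymptotically independent. By (22), their Student statistic converges in law to $t_{B-1}$. Hence

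$$P\{J=j_N+i,\ \text{the interval covers }\gamma\}-(1-\alpha)P\{J=j_N+i\}\to0 .$$

Sum over $|i|\le M$, and let $M\to\infty$ using (i). The bound on the length follows in the same way. $\square$

The converses use a family of chains considered by Doukhan, Massart and Rio (1994). Let $\pi$ be a probability measure and $\lambda$ a function with values in $(0,1]$. Put $\bar\lambda=\int\lambda\,d\pi$ and $d\nu=\lambda\,d\pi/\bar\lambda$. The *$(\pi,\lambda)$-chain* starts from $\pi$. At state $x$ it draws a fresh state from $\nu$ with probability $\lambda(x)$, and otherwise stays at $x$. The mixing bound below is essentially theirs.

**Lemma 3.3.** *The $(\pi,\lambda)$-chain is stationary and reversible, and*

$$\beta(2s)\le2\int(1-\lambda)^s\,d\pi.\tag{23}$$

*If $\pi(E)>0$ and $\lambda\le1/n$ outside $E$, then the law of its first $n$ states is within total variation distance $\pi(E^c)(1+1/\bar\lambda)$ of the corresponding law for the $(\pi(\cdot\,|E),\lambda)$-chain.*

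**Proof.** On $L^2(\pi)$ the transition operator is $\mathsf Pf=(1-\lambda)f+\lambda\langle\lambda,f\rangle/\bar\lambda$. It is self-adjoint and positive semidefinite, and it fixes constants. This gives stationarity, reversibility and $\langle\lambda,\mathsf P^s\lambda\rangle\ge\bar\lambda^2$.

The density $f_s=\mathsf P^s\lambda/\bar\lambda$ of $\nu\mathsf P^s$ therefore satisfies $f_{s+1}\ge(1-\lambda)f_s+\lambda$. By induction $f_s\ge1-(1-\lambda)^s$, so $\nu\mathsf P^s$ is within $\int(1-\lambda)^sd\pi$ of $\pi$ in total variation. The same integral is the probability of no fresh draw in the first $s$ steps. Conditioning on the time of the first fresh draw gives (23).

The two chains in the last assertion can be coupled to agree until the initial state or a fresh draw falls outside $E$. This happens by time $n$ with probability at most $\pi(E^c)+n\nu(E^c)$, and $n\nu(E^c)\le\pi(E^c)/\bar\lambda$. $\square$

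**Proof of Theorem 2.4.** Let $(U_i)$ be the chain with $\pi$ uniform and $\lambda(u)=u^\kappa$. Its mixing rate follows from (23). For $0<t\le1/2$ and $0<\delta\le1$ define

$$\psi_{t,\delta}(u)=t(u/t)^{1+\delta}\quad(u<t),\qquad\psi_{t,\delta}(u)=u\quad(u\ge t).$$

Let $P'$ be the law of $(\psi_{t,\delta}(U_s))_{s\le n}$ and $P$ that of $(U_s)_{s\le n}$. We first bound their Kullback–Leibler divergence:

$$\mathrm{KL}(P'\|P)\le1+Cnt^{1+\kappa}\delta^2.\tag{24}$$

Adjoin the indicators of fresh draws, which can only increase the divergence, and use the chain rule. Write $u=te^{-y}$ for $u<t$. The map $\psi_{t,\delta}$ multiplies $y$ by $1+\delta$. Given $u<t$, the variable $y$ is exponential under both $\pi$ and $\nu$, and this rescaling has divergence $\delta-\log(1+\delta)\le\delta^2$. So the initial state contributes at most $t\delta^2$, and each fresh draw at most $t^{1+\kappa}\delta^2$.

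The indicators contribute nothing if $\kappa=0$ or $u\ge t$. Otherwise, at the state $v=ue^{-\delta y}$, an indicator contributes at most

$$\frac{(u^\kappa-v^\kappa)^2}{v^\kappa(1-v^\kappa)}\le\frac{t^\kappa\delta^2y^2}{1-t^\kappa}.$$

Integration against $te^{-y}dy$ proves (24).

Suppose now that $(T_n-\gamma)/r_n\xrightarrow{p}0$ for every $Q$ of the kind described in the theorem. We construct inductively

$$\Psi_i=\psi_{t_1,\delta_1}\circ\cdots\circ\psi_{t_i,\delta_i},\qquad Q_i=Q_0\circ\Psi_i,\qquad\theta_i=\prod_{l\le i}(1+\delta_l).$$

Near zero, $\Psi_i(u)$ is a multiple of $u^{\theta_i}$. Since $h_\gamma(x^\theta)=\theta h_{\theta\gamma}(x)$, the function $Q_i$ satisfies (5) with parameters $(\theta_i\gamma_0,\theta_i\rho_0)$ and rate function $\varphi^{(i)}=\varphi^{(0)}\circ\Psi_i$.

Given $Q_{i-1}$, with its sequences $\tau_n$ and $r_n$, take

$$t=L\tau_n,\qquad\delta=\frac{3r_n}{\theta_{i-1}|\gamma_0|}.$$

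By regular variation we can fix $L$ so large that $\delta\le2^{-i}\varphi^{(i-1)}(t)$ for all large $n$. For this $L$, the right side of (24) is bounded in $n$.

Under $Q_{i-1}$, the event $E=\{|T_n-\theta_{i-1}\gamma_0|>r_n\}$ has probability tending to zero. By the inequality $P'(E)\log(1/P(E))\le\mathrm{KL}(P'\|P)+\log2$, the same is true under $Q_{i-1}\circ\psi_{t,\delta}$. Choose $n=n_i>n_{i-1}$ so that the latter probability is at most $1/i$, and denote the corresponding $t,\delta,r_n$ by $t_i,\delta_i,r^{(i)}$. By taking $n_i$ large, we also arrange $t_1,\delta_1\le\epsilon/4$ and, for $i\ge2$,

$$\delta_i\le\delta_{i-1}/2,\qquad t_i\le\min\{t_{i-1}/2,\ 1/(in_{i-1})\}.$$

Then $\theta_i\uparrow\theta\le1+\epsilon$, and $\Psi_i\downarrow\Psi$, where $\Psi=\Psi_i$ on $[t_{i+1},1]$. Put $Q=Q_0\circ\Psi$ and $\varphi=\varphi^{(0)}\circ\Psi$. For $t_{i+1}<u<t_i$ we have $u\Psi'(u)/\Psi(u)=\theta_i$ and

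$$0\le\theta-\theta_i\le C\delta_{i+1}\le C2^{-i}\varphi(t_{i+1})\le C2^{-i}\varphi(u).$$

Thus $\Psi$ and $\varphi$ are regularly varying, and $\Psi(ux)/\Psi(u)=x^\theta(1+o(\varphi(u)))$. Inserting this in (5) for $Q_0$ shows that $Q$ satisfies (5) with parameters $(\theta\gamma_0,\theta\rho_0)$ and rate function $\varphi$.

Since $\varphi\le\varphi^{(i-1)}$, the rate belonging to $Q$ satisfies $r_{n_i}\le r^{(i)}$. Also $|\theta\gamma_0-\theta_{i-1}\gamma_0|\ge3r^{(i)}$. The samples of size $n_i$ from $Q$ and $Q_i$ differ with probability at most $n_it_{i+1}\le1/i$. Hence, under $Q$,

$$P\{|T_{n_i}-\theta\gamma_0|\ge2r_{n_i}\}\ge1-2/i,$$

a contradiction. $\square$

**Proof of Theorem 2.5.** (i) We use a diagonal argument of a type familiar for ergodic processes [e.g., Györfi, Morvai and Yakowitz (1998)].

Let $P\{X>x\}=(x^{-1}+x^{-3})/2$ for $x\ge1$. Let $W$ be an independent uniform variable, put $L=\lceil XW\rceil$, and let $\pi$ be the law of $(X,L)$. Since $P\{L\le i\mid X=x\}=\min(1,i/x)$, the tail of $X$ given $E_i=\{L\le i\}$ is $c_ix^{-2}+c_i'x^{-4}$ for $x\ge i$, with $c_i,c_i'>0$. Inverting these tails shows that (5) holds with $(\gamma,\rho)=(1,-2)$ under $\pi$, and with $(\gamma,\rho)=(1/2,-1)$ under $\pi(\cdot\,|E_i)$.

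Suppose $T_n$ is consistent throughout the stated class. We take $\lambda=\lambda_L$, with $\lambda_1=1$, and observe the first coordinate of the chain. The $(\pi(\cdot\,|E_i),\lambda)$-chain depends only on $\lambda_1,\ldots,\lambda_i$, and it is absolutely regular by (23). Choose $n_i>n_{i-1}$ so that $P\{T_{n_i}<3/4\}\ge1-1/i$ for this chain. Then set $\lambda_{i+1}=1/n_i$.

The resulting $(\pi,\lambda)$-chain is absolutely regular and has $\gamma=1$. By Lemma 3.3 it satisfies $P\{T_{n_i}<3/4\}\to1$, a contradiction.

(ii) For $i\ge1$ put

$$y_i=100^i,\qquad n_i=\lceil e^{20y_i}\rceil,\qquad\delta_i=2^{-i^2},\qquad g_i(y)=\exp\{-(y-y_i)_+/\sqrt{y_i}\}.$$

Let $Y$ be standard exponential. Given $Y$, let $K_i\in\{0,1\}$ be independent marks with

$$P\{K_i=0\mid Y\}=\exp\Big\{-\delta_i\int_0^Y(1-g_i(y))\,dy\Big\}.$$

Then $K_i=1$ implies $Y>y_i$. Let $\lambda=\min\{1/n_i:K_i=1\}$, with $\lambda=1$ if all marks vanish.

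For $I\subset\mathbb N$, let $\pi_I$ be the law of $(Y,K)$ given that $K_i=0$ for all $i\in I$. Let $P_I$ be the law of the observations $X=e^Y$ along the $(\pi_I,\lambda)$-chain. We have $\pi_I\{K_i=1\}\le2e^{-y_i}$ and $\bar\lambda\ge1/2$. By (23),

$$\beta(2s)\le4\sum_ie^{-y_i}e^{-s/n_i}\le4\sum_ie^{-y_i}(n_i/s)^{1/40}=O(s^{-1/40}).$$

Under $\pi_I$, the density of $Y$ is proportional to $\exp\{-y/\gamma_I+\int_0^yA_I\}$, where

$$1/\gamma_I=1+\sum_{i\in I}\delta_i,\qquad A_I=\sum_{i\in I}\delta_ig_i .$$

Its hazard rate lies in $[1,2]$, so $\log Q(t)\ge\frac12\log(1/t)$.

Let $I$ be infinite. Then $A_I$ is nonincreasing and tends to zero. Any finite number of its terms is eventually negligible against a later term, and $|g_i'/g_i|\le y_i^{-1/2}$. Hence $A_I(y+s)/A_I(y)\to1$ as $y\to\infty$, for every $s$. With $y=\log Q(t)$, dominated convergence gives

$$-\frac{tQ'(t)}{Q(t)}=\int_0^\infty\exp\Big\{-\frac{s}{\gamma_I}+\int_y^{y+s}A_I\Big\}\,ds=\gamma_I+\gamma_I^2A_I(y)(1+o(1)).$$

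Integration shows that the second-order condition holds with $\gamma=\gamma_I$, $\rho=0$, $a=\gamma_IQ$ and the monotone function $\Phi(t)=\gamma_I^2A_I(\log Q(t))$.

We claim that, under $P_I$,

$$R_{n_i}(1)=o_p(\delta_i).\tag{25}$$

Apply Lemma 3.3 with $n=n_i$ and $E=\{K_l=0\text{ for all }l\ge i\}$. The conditioned chain has $\lambda\ge1/n_{i-1}$, so by (23) its empirical distribution function has variance $O(n_{i-1}/n_i)$. Its marginal is within $\pi_I(E^c)$ of the original one. The grid argument in the proof of Corollary 2.1 therefore gives

$$\Delta_{n_i}=O_p(\pi_I(E^c)+e^{-6y_i}).$$

*Case $i\in I$.* Here $\pi_I(E^c)=O(e^{-y_{i+1}})$. Take the least $j$ with $2^{-j}\le e^{-4y_i}$. By (18), $\varepsilon_j=O_p(e^{-2y_i})$, while $\varphi_j\le A_I(2y_i)$.

*Case $i\notin I$.* Here $\pi_I(E^c)=O(e^{-y_i})$. Take the least $j$ with $2^{-j}\le e^{-y_i/2}$. Then $\varepsilon_j=O_p(e^{-y_i/2})$, while $\varphi_j\le A_I(y_i/4)$.

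In both cases $j\ge m_{n_i}$ for large $i$, and the bound on $\varphi_j$ is at most $e^{-\sqrt{y_i}}+\sum_{l>i}\delta_l=o(\delta_i)$. This proves (25).

If an estimator as in (ii) existed, (25) would give

$$p_i(I):=P_I\{|T_{n_i}-\gamma_I|\ge\delta_i/8\}\to0$$

for every infinite $I$. Choose $I$ by independent fair coin tosses. Then $Ep_i(I)\to0$ by dominated convergence.

On the other hand, for $i\notin I$ we have $|\gamma_I-\gamma_{I\cup\{i\}}|\ge\delta_i/4$. By Lemma 3.3 with $E=\{K_i=0\}$, the laws of $n_i$ observations under $P_I$ and $P_{I\cup\{i\}}$ are within $6e^{-y_i}$ in total variation. Hence $p_i(I)+p_i(I\cup\{i\})\ge1-6e^{-y_i}$. Averaging gives $\liminf_iEp_i(I)\ge1/2$, a contradiction. $\square$
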